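# A short proof of strong instability for NLS with an attractive inverse power potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya and Ohta proved that a ground state of the $L^2$-supercritical nonlinear Schrödinger equation with potential $-\gamma|x|^{-\alpha}$ is strongly unstable if the second derivative of its action along the $L^2$-invariant scaling is nonpositive. We give a short proof of this theorem in its full range. We view the action as a function of the logarithm $s$ of the scaling parameter and apply the operator $(\partial_s-2)(\partial_s-\alpha)$. This removes both the kinetic and the potential energy, and the hypothesis gives the sign of what remains. The virial estimate then follows from the mean value theorem.

## 1. Introduction

Let $N\ge1$, $\gamma>0$, $0<\alpha<\min\{2,N\}$ and $1+\frac4N<p<1+\frac4{N-2}$, where the last bound is $\infty$ if $N\le2$. Put $\beta=N(p-1)/2$, so that
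$$0<\alpha<2<\beta .$$
We consider
$$i\partial_tu=-\Delta u-\gamma|x|^{-\alpha}u-|u|^{p-1}u,\qquad x\in\mathbb R^N. \tag{1}$$
For $v\in H^1=H^1(\mathbb R^N;\mathbb C)$, set
$$M(v)=\|v\|_2^2,\qquad G(v)=\gamma\int\frac{|v|^2}{|x|^\alpha}\,dx,\qquad F(v)=\frac{\|v\|_{p+1}^{p+1}}{p+1}.$$
Throughout, we fix a frequency
$$\omega>\omega_0:=-\inf\{\|\nabla v\|_2^2-G(v): v\in H^1,\ M(v)=1\}.$$
The action and the virial functional are
$$S(v)=\tfrac12\|\nabla v\|_2^2-\tfrac12G(v)-F(v)+\tfrac\omega2M(v),\qquad
Q(v)=\|\nabla v\|_2^2-\tfrac\alpha2G(v)-\beta F(v).$$
A *ground state* is a nonzero $H^1$ solution of
$$-\Delta\phi+\omega\phi-\gamma|x|^{-\alpha}\phi=|\phi|^{p-1}\phi \tag{2}$$
that has the least action among all such solutions. Write $v^\lambda(x)=\lambda^{N/2}v(\lambda x)$.

**Theorem 1** (Fukaya–Ohta [5, Theorem 1.3]). *Let $\phi$ be a ground state such that*
$$\sigma:=\partial_\lambda^2S(\phi^\lambda)\big|_{\lambda=1}\le0 .$$
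*Then $e^{i\omega t}\phi$ is strongly unstable. That is, for every $\varepsilon>0$ there is $u_0\in H^1$ with $\|u_0-\phi\|_{H^1}<\varepsilon$ such that the solution of (1) with $u(0)=u_0$ blows up in finite time.*

### Previous results

For $\gamma=0$, strong instability is due to Berestycki and Cazenave [1], who combined variational estimates with Glassey's virial argument [8]. For equations with potentials, Fukuizumi and Ohta [7] proved orbital instability when $\sigma<0$, and showed that this condition holds for large $\omega$.

Ohta and Yamaguchi proved strong instability of ground states of positive energy for a double power nonlinearity [12] and for an attractive delta potential [13]. Ohta [11] proved it under the condition $\sigma\le0$ for the harmonic potential. Fukaya and Ohta then proved Theorem 1, and adapted their computation to double powers in [6]. Related results for point interactions are in [4, 9].

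The simplest proof of Theorem 1 that I know in the literature is the original one. Its core [5, Lemma 3.2] is the estimate
$$Q(v)\le2\big(S(v)-S(\phi)\big)\quad\text{if}\quad M(v)\le M(\phi),\quad F(v)\ge F(\phi),\quad Q(v)\le0. \tag{3}$$
There, $G(v)$ is bounded from above by means of the Nehari functional, and (3) is reduced to the inequality
$$\frac{(2-\alpha\lambda^{2-\alpha})(2\lambda^\beta-\beta\lambda^2-2+\beta)}{\beta\lambda^{\beta-\alpha}(\alpha\lambda^2-2\lambda^\alpha-\alpha+2)}-\frac1{\lambda^{\beta-2}}-\frac{\beta-\alpha-2}{\alpha}\ge0,\qquad 0<\lambda<1 .$$
This is proved by computing the limit at $\lambda=1$, factoring the derivative, and studying two further auxiliary functions. A separate argument with third derivatives [5, Lemma 4.1] shows that $\phi^\lambda$, $\lambda>1$, satisfies the inequalities needed for blowup.

### What is new

The contribution of this paper is the proof in Section 3.

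- One linear identity, (7) below, replaces the proofs of both Lemma 3.2 and Lemma 4.1 of [5]. The upper bound for $G(v)$, the inequality displayed above and its auxiliary functions all disappear. No case distinction is made.
- The sign of $Q$ is a conclusion rather than a hypothesis. It need not be checked for the initial data or propagated along the flow.
- The identity also gives a blowup criterion that allows larger mass than the one in [5] when $\sigma<0$. Its variants give the key estimates of [6] and [11]. See Section 5.

The surrounding scheme is not new. The invariant set and the rescaling to the level $F=F(\phi)$ come from [5, 11, 12, 13], and the final cutoff is as in [5]. The special case of (7) at the ground state itself appears in [6, Remark 1.3], for double powers, where it shows that positive energy implies $\sigma<0$. Here the identity is used along the whole scaling orbit of an arbitrary function.

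We use no result of [5]. The known facts about ground states that we need are proved in Section 2 by the classical symmetrization method (cf. [2, 14]). This takes the place of the six lemmas of [5, Section 2].

### Standard results used

Besides the Sobolev and Rellich theorems, we use three textbook facts. The first two are also used in [5]. They apply because $V=-\gamma|x|^{-\alpha}$ and $x\cdot\nabla V=-\alpha V$ lie in $L^r+L^\infty$ whenever $\max\{1,N/2\}<r<N/\alpha$. Fix such an $r$.

**(C) Cauchy problem** [3, Theorems 3.3.5, 3.3.9, Proposition 4.2.3]. For each $u_0\in H^1$, equation (1) has a unique maximal solution $u\in C([0,T),H^1)$ with $u(0)=u_0$. It conserves $M$ and $S$. If $T<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as $t\uparrow T$, and we say that $u$ blows up in finite time.

**(V) Virial identity** [3, Proposition 6.5.1]. If in addition $|x|u_0\in L^2$, then $t\mapsto\|xu(t)\|_2^2$ is $C^2$ on $[0,T)$, with second derivative $8Q(u(t))$.

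**(R) Rearrangement** [10, §§3.3, 3.4, 6.17, 7.17]. For $v\in H^1$, let $v^*$ be the symmetric decreasing rearrangement of $|v|$. Then $v^*\in H^1$ has the same $L^q$ norms as $v$, and $\|\nabla v^*\|_2\le\|\nabla v\|_2$ and $G(v^*)\ge G(v)$.

## 2. Ground states

We parametrize the scaling logarithmically:
$$(D_sv)(x)=e^{Ns/2}v(e^sx),\qquad s\in\mathbb R .$$
Then $D_sD_{s'}=D_{s+s'}$, and
$$M(D_sv)=M(v),\quad \|\nabla D_sv\|_2^2=e^{2s}\|\nabla v\|_2^2,\quad G(D_sv)=e^{\alpha s}G(v),\quad F(D_sv)=e^{\beta s}F(v). \tag{4}$$
In particular,
$$\partial_sS(D_sv)=Q(D_sv). \tag{5}$$
Letting $s\to-\infty$ in (4) shows that $\omega_0\ge0$. Hence $\omega>0$.

**Lemma 2.** *Let $\phi$ be a ground state. Then*

(a) *$S(w)\ge S(\phi)$ for every $w\in H^1$ with $F(w)=F(\phi)$;*

(b) *$Q(\phi)=0$.*

*Proof.* Let $L(v)=\|\nabla v\|_2^2-G(v)+\omega M(v)$, so that $S=\frac12L-F$. We show that $\phi$ minimizes
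$$J(v)=L(v)/\|v\|_{p+1}^2\qquad\text{on }H^1\setminus\{0\}.$$

By the Hölder and Sobolev inequalities, for small $\delta>0$,
$$G(v)\le\gamma\big\||x|^{-\alpha}\big\|_{L^r(|x|<\delta)}\|v\|_{2r/(r-1)}^2+\gamma\delta^{-\alpha}M(v)\le\tfrac12\|\nabla v\|_2^2+CM(v).$$
Together with $L\ge(\omega-\omega_0)M$, this shows that $\sqrt L$ is an equivalent Hilbert norm on $H^1$. Thus $\mu:=\inf J>0$.

Take $v_n$ with $\|v_n\|_{p+1}=1$ and $L(v_n)\to\mu$. By (R) we may assume that each $v_n$ is nonnegative, radial and nonincreasing. The sequence is bounded in $H^1$, so
$$v_n(x)\le C|x|^{-N/2},\qquad \int_{|x|>R}v_n^{p+1}\,dx\le (CR^{-N/2})^{p-1}M(v_n)\le C'R^{-\beta}.$$
By this tail bound and Rellich's theorem, a subsequence converges weakly in $H^1$ and strongly in $L^{p+1}$. By weak lower semicontinuity of $L$, the limit minimizes $J$. Let $\psi$ be the positive multiple of this minimizer with $\|\psi\|_{p+1}^{p-1}=\mu$. With this normalization, the equation $J'(\psi)=0$ is exactly (2).

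Every nonzero solution $\varphi$ of (2) satisfies $L(\varphi)=\|\varphi\|_{p+1}^{p+1}$, and therefore
$$S(\varphi)=\Big(\frac12-\frac1{p+1}\Big)\|\varphi\|_{p+1}^{p+1},\qquad J(\varphi)=\|\varphi\|_{p+1}^{p-1}.$$
So $S(\phi)\le S(\psi)$ gives $J(\phi)\le J(\psi)=\mu$, and $\phi$ minimizes $J$.

If $F(w)=F(\phi)$, it follows that $L(w)\ge L(\phi)$. This proves (a). Since $s\mapsto J(D_s\phi)$ is minimal at $s=0$, (4) gives
$$0=2\|\nabla\phi\|_2^2-\alpha G(\phi)-\frac{2\beta}{p+1}L(\phi)=2Q(\phi),$$
where we used $L(\phi)=(p+1)F(\phi)$. This proves (b). ∎

## 3. The key estimate

Let $\phi$ be a ground state with $\sigma\le0$, and set
$$\mathcal A=\{v\in H^1:\ M(v)\le M(\phi),\quad F(v)>F(\phi),\quad S(v)<S(\phi)\}.$$

**Lemma 3.** *Let $w\in H^1$ satisfy $M(w)\le M(\phi)$ and $F(w)=F(\phi)$, and put $f(s)=S(D_sw)-S(\phi)$. Then*
$$g(s):=e^{-\alpha s}\big(f'(s)-2f(s)\big)$$
*is strictly decreasing on $[0,\infty)$.*

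*Proof.* By (4),
$$f(s)=\tfrac12\|\nabla w\|_2^2\,e^{2s}-\tfrac12G(w)\,e^{\alpha s}-F(\phi)\,e^{\beta s}+\tfrac\omega2M(w)-S(\phi). \tag{6}$$
The operator $(\partial_s-2)(\partial_s-\alpha)$ multiplies $e^{ks}$ by $(k-2)(k-\alpha)$. Hence
$$f''-(2+\alpha)f'+2\alpha f=\alpha\omega M(w)-2\alpha S(\phi)-(\beta-2)(\beta-\alpha)F(\phi)\,e^{\beta s}. \tag{7}$$

When $w=\phi$, we have $f(0)=0$, $f'(0)=Q(\phi)=0$ and $f''(0)=\sigma+Q(\phi)=\sigma$. So both sides of (7) equal $\sigma$ at $(w,s)=(\phi,0)$.

The right side of (7) is increasing in $M(w)$ and strictly decreasing in $s$. For $w$ as in the statement and $s>0$, it is therefore less than $\sigma\le0$. The left side is $e^{\alpha s}g'(s)$. ∎

**Proposition 4.**

(a) *$Q(v)<2\big(S(v)-S(\phi)\big)$ for every $v\in\mathcal A$.*

(b) *$D_s\phi\in\mathcal A$ for every $s>0$.*

*Proof.* In the notation of Lemma 3, $g$ has the same sign as $(e^{-2s}f)'$.

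(a) Since $F(v)>F(\phi)$, by (4) we can write $v=D_\tau w$ with $\tau>0$, $F(w)=F(\phi)$ and $M(w)\le M(\phi)$. Then $f(0)\ge0$ by Lemma 2(a), while $f(\tau)=S(v)-S(\phi)<0$. The mean value theorem, applied to $e^{-2s}f$, gives $s_0\in(0,\tau)$ with $g(s_0)<0$. By Lemma 3, $g(\tau)<0$, that is, $f'(\tau)<2f(\tau)$. By (5), this is the claim.

(b) Take $w=\phi$. Then $f(0)=g(0)=0$. By Lemma 3, $g<0$ on $(0,\infty)$, so $e^{-2s}f$ decreases strictly from $0$. Thus $S(D_s\phi)<S(\phi)$ for $s>0$. The other two conditions follow from (4). ∎

## 4. Proof of Theorem 1

**Step 1: if $u_0\in\mathcal A$ and $|x|u_0\in L^2$, then the solution blows up in finite time.**

By (C), $M(u(t))\le M(\phi)$ and $S(u(t))=S(u_0)<S(\phi)$ on $[0,T)$. By Lemma 2(a), the continuous function $F(u(t))$ never takes the value $F(\phi)$, so it stays above that value. Hence $u(t)\in\mathcal A$ on $[0,T)$. By (V) and Proposition 4(a),
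$$\frac{d^2}{dt^2}\|xu(t)\|_2^2=8Q(u(t))<16\big(S(u_0)-S(\phi)\big)<0 .$$
A nonnegative function on $[0,\infty)$ cannot have its second derivative bounded above by a negative constant. Therefore $T<\infty$.

**Step 2: such data exist arbitrarily close to $\phi$.**

Let $\varepsilon>0$. Since $D_s\phi\to\phi$ in $H^1$ as $s\to0$, we can fix $s>0$ with $\|D_s\phi-\phi\|_{H^1}<\varepsilon$. By Proposition 4(b), $D_s\phi\in\mathcal A$.

Take $\chi\in C_c^\infty(\mathbb R^N)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and set $u_0=\chi(\cdot/R)\,D_s\phi$. Then $|x|u_0\in L^2$ and $M(u_0)\le M(\phi)$. Moreover, $u_0\to D_s\phi$ in $H^1$ as $R\to\infty$. For large $R$, continuity gives
$$F(u_0)>F(\phi),\qquad S(u_0)<S(\phi),\qquad\|u_0-\phi\|_{H^1}<\varepsilon .$$
Thus $u_0\in\mathcal A$, and Step 1 applies. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

**The intermediate results of [5].** The blowup criterion [5, Theorem 1.6] concerns the set $\{v\in\mathcal A:Q(v)<0\}$. By Proposition 4(a), this set is all of $\mathcal A$, and the criterion is Step 1.

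Estimate (3) also follows. It is trivial if $S(v)\ge S(\phi)$. Otherwise $F(v)\ne F(\phi)$ by Lemma 2(a), so $v\in\mathcal A$ and Proposition 4(a) applies.

**Larger mass.** Let $\phi$ be any ground state, with $\sigma$ of either sign. Subtracting the value at $(\phi,0)$ shows that the right side of (7) equals
$$\sigma+\alpha\omega\big(M(w)-M(\phi)\big)-(\beta-2)(\beta-\alpha)F(\phi)\,(e^{\beta s}-1).$$
So Lemma 3, Proposition 4(a) and Step 1 remain valid with the mass bound $M(\phi)$ replaced by $M(\phi)-\sigma/(\alpha\omega)$. This proves the following.

**Corollary 5.** *Let $\phi$ be any ground state. Suppose that $u_0\in H^1$, $|x|u_0\in L^2$, and*
$$M(u_0)\le M(\phi)-\frac{\sigma}{\alpha\omega},\qquad F(u_0)>F(\phi),\qquad S(u_0)<S(\phi).$$
*Then the solution of (1) with $u(0)=u_0$ blows up in finite time.*

When $\sigma>0$ these data stay away from $\phi$, so the corollary says nothing about strong instability in that case.

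**Other equations.** Proposition 4 has the same proof in two other settings, with the operator $(\partial_s-2)(\partial_s-\theta)$ and with $g=e^{-\theta s}(f'-2f)$. Below, $S$ is the action of the equation in question, $Q$ is defined by (5), and $\phi$ is a ground state with $\sigma\le0$. We take $Q(\phi)=0$ and the variational characterizations of $\phi$ from the papers cited.

*Harmonic potential* [11]. Here $-G(v)$ is replaced by $\|xv\|_2^2$, and we work in $\{v\in H^1:|x|v\in L^2\}$. We require the mass to equal $M(\phi)$ in Lemma 3 and in $\mathcal A$. The analogue of Lemma 2(a) is [7, Lemma 3.1]. With $\theta=-2$, identity (7) becomes
$$f''-4f=\sigma-(\beta^2-4)F(\phi)(e^{\beta s}-1),$$
which is negative for $s>0$.

*Double power* [6]. Here $\omega>0$ and $\frac12G(v)$ is replaced by $F_1(v)=\frac a{q+1}\|v\|_{q+1}^{q+1}$, where $a>0$ and $\alpha:=N(q-1)/2\in(0,2)$. We replace $F$ by $P=\alpha F_1+\beta F$ in Lemma 2(a), in the hypothesis of Lemma 3, and in $\mathcal A$.

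With $K(v)=\langle S'(v),v\rangle$ we have $S=\frac12K+\frac1NP$, and $\phi$ minimizes $S$ on $\{v\ne0:K(v)=0\}$. If $P(w)=P(\phi)$, then $K(w)\ge0$. Indeed, otherwise $K(cw)=0$ for some $c\in(0,1)$, and $S(cw)=P(cw)/N<S(\phi)$. This gives Lemma 2(a). With $\theta=\alpha\beta/2$, identity (7) becomes
$$f''-(2+\theta)f'+2\theta f=\sigma+\theta\omega\big(M(w)-M(\phi)\big)-\tfrac12(2-\alpha)(\beta-2)\big(P(D_sw)-P(\phi)\big).$$
Since $s\mapsto P(D_sw)$ increases strictly from $0$ to $\infty$ on $\mathbb R$, the right side is negative for $s>0$, and the rest of Section 3 is unchanged.
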